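\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\br}[1]{\langle{#1}\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-parameter multilinear multipliers]{Multi-parameter Multilinear Fourier Multipliers with Minimal Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much Sobolev regularity an $m$-linear Fourier multiplier with $d\ge2$ independent dilation parameters needs in order to map $H^{p_1}\times\cdots\times H^{p_m}$ to $L^p$. The answer is a finite list of strict linear inequalities. They are necessary and sufficient for all $0<p_i\le\infty$, for $L^r$-based norms with any $1<r<\infty$, and for standard, product-type and intermediate Sobolev spaces. They are not the one-parameter conditions repeated in each parameter: the gain of $n/2$ derivatives in the theorems of Miyachi--Tomita and Grafakos--Nguyen disappears. As an application, we bound multi-parameter multilinear singular integrals with rough kernels in the range that is optimal for one parameter.
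\end{abstract}

\maketitle

\section{Introduction}

H\"ormander's multiplier theorem says that $f\mapsto(\sigma\widehat f\,)^\vee$ is bounded on $L^p(\R^n)$, $1<p<\infty$, if the dyadic pieces of $\sigma$, rescaled to the unit annulus, uniformly have $s>n/2$ derivatives in $L^2$. On the Hardy space $H^p$, $p\le1$, the threshold is $n/p-n/2$, by Calder\'on and Torchinsky \cite{CT}.

Tomita \cite{To} initiated the corresponding study of the multilinear operators of Coifman and Meyer \cite{CM}. Suppose that the pieces of an $m$-linear symbol have $s_i$ derivatives in $L^2$ in the $i$th variable, and that $0<p_i\le 1$. Miyachi and Tomita \cite{MT} for $m=2$, and Grafakos and Nguyen \cite{GN} for all $m$, proved boundedness from $H^{p_1}\times\cdots\times H^{p_m}$ to $L^p$ under the optimal conditions
\begin{equation}\label{eq:GN}
\sum_{i\in J}s_i>\sum_{i\in J}\frac n{p_i}-\frac n2,\qquad \emptyset\ne J\subset\{1,\dots,m\}.
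\end{equation}
Other exponents were treated in \cite{GMNT}, and $L^r$-based norms with $1<r\le2$ in \cite{GP}. For standard Sobolev norms the case $r=2$ is settled in \cite{LHH}. For $r>2$ see \cite{GHH2,GN3} when $m=2$, and \cite{GHHP} when every $p_i$ equals $2$.

Much less is known when the symbol class is invariant under several independent dilations. For linear operators the Calder\'on--Torchinsky threshold survives in each parameter; see Carbery and Seeger \cite{CS}. Smooth multilinear symbols were treated by Muscalu, Pipher, Tao and Thiele \cite{MPTT1,MPTT2}, and symbols of limited smoothness in \cite{CL,GHNY}. The strongest result we know is due to Chen, He, Lu, Park and Zhang \cite{CHLPZ}. It concerns standard Sobolev norms with $1<r\le2$ and exponents $1<p_i<\infty$. It is sharp for $m=2$, and sharp up to boundary cases for $m\ge3$. It does not cover Hardy spaces, $L^\infty$, the range $r>2$, or the product-type norms of \eqref{eq:GN}. Here we settle all these cases, including the boundary.

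Let $\X=\R^{n_1}\times\cdots\times\R^{n_d}$ and $\n=(n_1,\dots,n_d)$. Superscripts refer to the factors of $\X$ and subscripts to the functions. Thus a point of $\X^m$ is $\xi=(\xi_1,\dots,\xi_m)$, and $\xi^t=(\xi_1^t,\dots,\xi_m^t)\in\R^{mn_t}$. For $j\in\Z^d$, the dilation $2^j$ multiplies the $t$th component by $2^{j_t}$. We consider
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{\X^m}\sigma(\xi)\,\widehat{f_1}(\xi_1)\cdots\widehat{f_m}(\xi_m)\,e^{2\pi ix\cdot(\xi_1+\cdots+\xi_m)}\,d\xi .
\]
Fix smooth radial functions $\psi_t$ on $\R^{mn_t}$, supported in $2^{-3/4}\le|\xi^t|\le2^{3/4}$, with $\sum_k\psi_t(2^{-k}\xi^t)=1$ for $\xi^t\neq0$. Put $\Psi(\xi)=\prod_t\psi_t(\xi^t)$ and $\br y=(1+|y|^2)^{1/2}$. Given $s_{i,t}\ge0$ for $0\le i\le m$ and $1\le t\le d$, define
\[
w_s(y)=\prod_{t=1}^d\Big(\br{y^t}^{s_{0,t}}\prod_{i=1}^m\br{y_i^t}^{s_{i,t}}\Big),\qquad
A(\sigma)=\sup_{j\in\Z^d}\big\Vert w_s(D)\big[\sigma(2^j\cdot)\Psi\big]\big\Vert_{L^r}.
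\]
The \emph{product-type} norms are those with all $s_{0,t}=0$. The \emph{standard} norms are those with $s_{i,t}=0$ for all $i\ge1$.

Let $S_k^t$ be the multiplier in the variable $x^t$ with symbol $\phi(2^{-k}|\xi^t|)$, where $\phi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $\Delta_k^t=S_k^t-S_{k-1}^t$ and $\Delta_j=\prod_t\Delta^t_{j_t}$. For $p<\infty$ the product Hardy space has quasi-norm $\norm f_{H^p}=\norm{(\sum_j|\Delta_jf|^2)^{1/2}}_{L^p}$, and it equals $L^p$ when $p>1$. We set $H^\infty=L^\infty$. When $L^\infty$ occurs as the \emph{target} of $T_\sigma$, it is replaced by product $BMO$, normed as the dual of $H^1$ \cite{CF}. Finally, $\mathcal S_0$ consists of the Schwartz functions whose spectrum is a compact subset of $\{\xi^t\ne0\text{ for all }t\}$.

\begin{thm}\label{thm:main}
Let $m\ge2$, $d\ge2$, $1<r<\infty$, $0<p_1,\dots,p_m\le\infty$ and $\frac1p=\sum_i\frac1{p_i}$. Put
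\[
\rho=\min(r,2),\qquad \beta_i=\max\Big(\frac1{p_i},\frac1\rho\Big),\qquad
\gamma=\min\Big(\frac1p,\ \frac1{\rho'},\ \sum_{i=1}^m\beta_i-\frac mr\Big).
\]
There is a constant $C$ such that
\begin{equation}\label{eq:main}
\norm{T_\sigma(f_1,\dots,f_m)}_{L^p}\le C\,A(\sigma)\prod_{i=1}^m\norm{f_i}_{H^{p_i}}
\end{equation}
for all $\sigma$ and all $f_i\in\mathcal S_0$ if and only if, for every $1\le t\le d$,
\begin{align}
s_{0,t}+\sum_{i\in J}s_{i,t}&>n_t\sum_{i\in J}\beta_i\qquad\text{whenever }\emptyset\ne J\subsetneq\{1,\dots,m\},\label{eq:proper}\\
s_{0,t}+\sum_{i=1}^ms_{i,t}&>n_t\Big(\sum_{i=1}^m\beta_i-\gamma\Big).\label{eq:full}
\end{align}
\end{thm}

Since $0\le\gamma\le1/\rho'\le\beta_i$, the two usual scales give the following.

\begin{cor}\label{cor:two}
For product-type norms, \eqref{eq:main} holds if and only if
\[
s_{i,t}>\frac{n_t}{\min(p_i,r,2)}\qquad\text{for all }1\le i\le m,\ 1\le t\le d.
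\]
For standard norms, it holds if and only if
\[
s_{0,t}>n_t\max\Big(\frac mr,\ \sum_{i=1}^m\beta_i-\min\Big(\frac1p,\frac1{\rho'}\Big)\Big)\qquad\text{for all }1\le t\le d.
\]
\end{cor}

In particular, the multi-parameter analogue of \eqref{eq:GN} is false. For $r=2$ and $p_i\le1$ one needs $s_{i,t}>n_t/p_i$ for every $i$. This is the condition that pointwise domination by maximal functions suggests (compare \cite{FT,GHNY}), and in one parameter it can be improved. The obstruction is that a function with high frequency in the second parameter can choose, depending on the first variable, which dyadic piece of the symbol acts on the other functions. Related selection arguments appear in \cite{GK,CGHS}.

\begin{rem}
Conditions \eqref{eq:proper} and \eqref{eq:full} force $\sigma$ to be bounded when $A(\sigma)<\infty$. This follows from Lemma \ref{lem:pieces} and Bernstein's inequality, since the right-hand sides are at least $n_t|J|/r$ and $n_tm/r$. The class $\mathcal S_0$ is dense in $H^{p_i}$ if $p_i<\infty$. If $p_i=\infty$, then \eqref{eq:main} extends to Schwartz functions $f_i$ through the approximations $\prod_t(S^t_k-S^t_{-k})f_i$. The proof of sufficiency is also valid for $d=1$, but \eqref{eq:proper} is then not necessary.
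\end{rem}

The same method applies to rough kernels. Let $\Omega$ be a function on $\prod_t\mathbb S^{mn_t-1}$ that has mean zero over each sphere when the other variables are fixed. Put
\[
T_\Omega(f_1,\dots,f_m)(x)=\mathrm{p.v.}\int_{\X^m}\frac{\Omega(y^1/|y^1|,\dots,y^d/|y^d|)}{|y^1|^{mn_1}\cdots|y^d|^{mn_d}}\prod_{i=1}^mf_i(x-y_i)\,dy,
\]
where the principal value is the limit of smooth dyadic truncations.

\begin{thm}\label{thm:rough}
Let $m\ge2$, $1<q\le\infty$, $1<p_i<\infty$ and $\frac1p=\sum_i\frac1{p_i}$. Suppose that $\sum_{i\in J}\frac1{p_i}<\frac1q+\frac{|J|}{q'}$ for all nonempty $J\subset\{1,\dots,m\}$. Then $T_\Omega$ maps $L^{p_1}\times\cdots\times L^{p_m}$ to $L^p$ with norm at most $C\norm\Omega_{L^q}$.
\end{thm}

For $d=1$ this is the theorem of Dosidis and Slav\'ikov\'a \cite{DS}, which followed \cite{GHH1,GHHP}, and the open range is optimal there. The linear multi-parameter case is due to Duoandikoetxea \cite{Du}. We know of no earlier result with $m\ge2$ and $d\ge2$.

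Section 2 collects the maximal and Littlewood--Paley inequalities that we use, and Section 3 decomposes the operator. Section 4 derives the sufficiency part of Theorem \ref{thm:main} from a key lemma. Necessity is proved in Section 5 and Theorem \ref{thm:rough} in Section 6. The proofs of the key lemma and of Lemma \ref{lem:LP} are in Section 7.

\section{Preliminaries and known results}

We write $|j|=\sum_t|j_t|$ and $\varphi_j(x)=2^{j\cdot\n}\varphi(2^jx)$. Let $\mathcal D_j$ be the family of products of dyadic cubes with side lengths $2^{-j_t}$, and let $E_j$ be the conditional expectation on $\mathcal D_j$. A sequence of functions $(G_j)$ is a \emph{step sequence} if $G_j=E_jG_j$. Sequences are indexed by finite subsets of $\Z^d$, and no constant depends on the subset. We denote by $\M$ the maximal operator over products of cubes, and put $\M_\theta g=(\M|g|^\theta)^{1/\theta}$.

For $q\in(0,\infty]^d$, let $\ell^q$ be the iterated norm that uses the exponent $q_t$ in the index $j_t$, with \emph{larger exponents further inside}. By Minkowski's inequality this ordering gives the largest norm. Applying H\"older's inequality in the ordering of $w$ and then reordering, we get
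\begin{equation}\label{eq:Holder}
\norm{GH}_{\ell^w}\le\norm G_{\ell^q}\norm H_{\ell^{\tilde q}}\qquad\text{if }\ \frac1{w_t}\le\frac1{q_t}+\frac1{\tilde q_t}\ \text{ for all }t.
\end{equation}
For $B\subset\{1,\dots,d\}$ define $q(B)$ and $w(B)$ by
\[
q(B)_t=w(B)_t=2\quad(t\in B),\qquad q(B)_t=\infty,\quad w(B)_t=1\quad(t\notin B).
\]

\begin{lem}[\cite{RdF,ST}]\label{lem:max}
\textup{(i)} Let $Y$ be an iterated sequence norm with exponents $q_t\in(0,\infty]$, in any order in which the infinite exponents are innermost. If $p<\infty$ and $0<\theta<\min(p,q_1,\dots,q_d)$, then
\[
\norm{(\M_\theta G_j)}_{L^p(Y)}\lesssim\norm{(G_j)}_{L^p(Y)}.
\]
\textup{(ii)} Let $g$ be a bounded function with spectrum in $\{|\xi^t|\le c\,2^{j_t}\text{ for all }t\}$, and put
\[
g^*(x)=\sup_y|g(x-2^{-j}y)|\prod_t\br{y^t}^{-N_0}.
\]
If $N_0\ge\max_tn_t/\theta$, then $g^*\lesssim\M_\theta g$.
\end{lem}

These are the inequalities of Fefferman--Stein and Peetre, applied in one parameter at a time. We fix $N_0$ large in terms of all the exponents. Note that $|\varphi_j*g|\lesssim g^*$ for each Schwartz function $\varphi$, so $g^*$ also controls the rescaled derivatives of $g$. Moreover, the values of $g^*$ on a rectangle of $\mathcal D_j$ are comparable.

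The next lemma is a vector-valued form of a standard fact about product Hardy spaces.

\begin{lem}\label{lem:LP}
Let $0<p<\infty$. Let $U_{\alpha,j}$ be finitely many Schwartz functions, where $U_{\alpha,j}$ has spectrum in $\{c^{-1}2^{j_t}\le|\xi^t|\le c\,2^{j_t}\text{ for all }t\}$. Then
\[
\Big\Vert\Big(\sum_\alpha\sup_{k\in\Z^d}\Big|\sum_{j\le k}U_{\alpha,j}\Big|^2\Big)^{1/2}\Big\Vert_{L^p}\lesssim\Big\Vert\Big(\sum_{\alpha,j}|U_{\alpha,j}|^2\Big)^{1/2}\Big\Vert_{L^p},
\]
where $j\le k$ is understood coordinatewise.
\end{lem}

It has two consequences for $0<p<\infty$. First, for $f\in\mathcal S_0$,
\begin{equation}\label{eq:analysis}
\Big\Vert\Big(\prod_{t\in B}\Delta^t_{j_t}\prod_{t\notin B}S^t_{j_t}f\Big)_j\Big\Vert_{L^p(\ell^{q(B)})}\lesssim\norm f_{H^p}.
\end{equation}
To see this, freeze the variables in $B$ and take $\alpha=(j_t)_{t\in B}$. Second, if $|\xi^t|\approx2^{j_t}$ on the spectrum of $U_j$ for every $t\in B$, then
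\begin{equation}\label{eq:synthesis}
\Big\Vert\sum_jU_j\Big\Vert_{L^p}\lesssim\norm{(U_j)}_{L^p(\ell^{w(B)})}.
\end{equation}
Here one sums over the indices outside $B$, freezes the variables outside $B$, and applies the lemma and Minkowski's inequality.

\section{Decomposition of the multiplier}

Fix an integer $L$ with $2^L\ge8m$. In each parameter put $P_k^a=\Delta_{k-a}$ for $0\le a<L$, and $P^L_k=S_{k-L}$. Expand $f_i=\sum_{k_i\in\Z^d}\Delta_{k_i}f_i$, and group the terms according to the values of
\[
j_t=\max_ik_{i,t},\qquad a_{i,t}=\min(j_t-k_{i,t},L).
\]
In each group $|\xi^t|\approx2^{j_t}$, so only the pieces $\sigma\Psi(2^{-j-l}\cdot)$ with $|l|\lesssim1$ contribute. After a shift of $j$, we find that $T_\sigma(f_1,\dots,f_m)$ is the sum of a bounded number of expressions
\begin{equation}\label{eq:model}
\sum_jU_j[K_j],\qquad U_j[K](x)=\int_{\X^m}K(y)\prod_{i=1}^mf_{i,j}(x-2^{-j}y_i)\,dy,
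\end{equation}
where
\[
K_j=\big(\sigma(2^j\cdot)\Psi\big)^\vee,\qquad f_{i,j}=\prod_tP^{a_{i,t}}_{j_t-l_t}f_i,\qquad \min_ia_{i,t}=0 .
\]
The sum in $j$ is finite because $f_i\in\mathcal S_0$. From now on $a$ and $l$ are fixed.

Put $B_i=\{t:a_{i,t}<L\}$, and let $B_0$ be the set of $t$ that lie in exactly one of $B_1,\dots,B_m$. By the choice of $L$, we have $|\xi^t|\approx2^{j_t}$ on the spectrum of $U_j[K]$ whenever $t\in B_0$, whatever $K$ is. Each $t$ belongs to at least two of $B_0,\dots,B_m$. Hence
\begin{equation}\label{eq:count}
\sum_{i=1}^m\frac1{q(B_i)_t}\ge\frac1{w(B_0)_t},\qquad\sum_{i=0}^m\frac1{q(B_i)_t}\ge1 .
\end{equation}

Next we decompose the kernels. In any dimension, let $(\chi_k)_{k\ge0}$ be a smooth inhomogeneous dyadic partition of unity, with $\chi_k$ supported where $|y|\le2^{k+1}$ and $\br y\approx2^k$. For $\nu=(\nu_1,\dots,\nu_m)$ with $\nu_i\in\mathbb N_0^d$, put
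\[
K_j^\nu(y)=K_j(y)\prod_{i,t}\chi_{\nu_{i,t}}(y_i^t),\qquad
\omega(\nu)=\sum_t\Big(s_{0,t}\max_i\nu_{i,t}+\sum_{i=1}^ms_{i,t}\nu_{i,t}\Big).
\]

\begin{lem}\label{lem:pieces}
We have $\norm{\widehat{K_j^\nu}}_{L^r}\lesssim2^{-\omega(\nu)}A(\sigma)$.
\end{lem}

\begin{proof}
Consider the function $2^{\omega(\nu)}w_s^{-1}\prod_{i,t}\chi_{\nu_{i,t}}(y_i^t)$. After the substitution $y_i^t\mapsto2^{\nu_{i,t}}y_i^t$, it is supported in a fixed ball and its derivatives are bounded uniformly in $\nu$. So its Fourier transform has bounded $L^1$ norm, and Young's inequality applies.
\end{proof}

The series $\sum_\nu\widehat{K_j^\nu}$ converges to $\widehat{K_j}$ in $L^r$. Therefore $U_j[K_j]=\sum_\nu U_j[K^\nu_j]$, with uniform convergence.

\section{The proof of the main result}

We begin with an estimate at a single scale. The use of Young's inequality in part (i) follows Kato, Miyachi and Tomita \cite{KMT}. We write $W^v$ for the Sobolev space of functions on $\X$ with $2|\n|$ derivatives in $L^v$.

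\begin{lem}\label{lem:Young}
Let $1<r<\infty$, $\rho=\min(r,2)$ and $\rho'\le u\le\infty$.

\textup{(i)} If $1\le v_i\le\rho$ and $\sum_i\frac1{v_i}=\frac mr+\frac1u$, then
\[
\norm{T_\tau(g_1,\dots,g_m)}_{L^u}\le\norm\tau_{L^r}\prod_i\norm{g_i}_{L^{v_i}}.
\]

\textup{(ii)} If $0<v_i\le\rho$ and $\sum_i\frac1{v_i}\ge\frac mr+\frac1u$, then there are $\tilde v_i\ge\max(1,v_i)$ such that
\[
\norm{T_\tau(g_1,\dots,g_m)}_{L^u}\lesssim\norm\tau_{L^r}\prod_i\norm{g_i}_{W^{\tilde v_i}}.
\]
\end{lem}

\begin{proof}
(i) Put $v_0=u'$. By H\"older's inequality,
\[
\Big|\int T_\tau(g_1,\dots,g_m)g_0\Big|\le\norm\tau_{L^r}\Big(\big(|\widehat{g_0}|^{r'}*\cdots*|\widehat{g_m}|^{r'}\big)(0)\Big)^{1/r'}.
\]
We have $v_i'\ge r'$ and $\sum_{i=0}^mr'/v_i'=m$. Young's inequality therefore bounds the last factor by $\prod_{i=0}^m\norm{\widehat{g_i}}_{L^{v_i'}}$. Since $v_i\le2$, the Hausdorff--Young inequality finishes the proof.

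(ii) If $\frac mr+\frac1u\ge\frac m\rho$, let $\tilde r=r$. Otherwise $r>2$, and we choose $\tilde r\in[2,r)$ with $\frac m{\tilde r}+\frac1u=\frac m2$. In both cases $\min(\tilde r,2)=\rho$, and we claim that
\[
\frac m\rho\le\frac m{\tilde r}+\frac1u\le\sum_i\min\Big(1,\frac1{v_i}\Big).
\]
Only the second inequality needs comment, and only when $\tilde r=r$ and some $v_i<1$. In that case the right side is at least $1+\frac{m-1}\rho=\frac m\rho+\frac1{\rho'}$, which suffices.

So we can choose $\max(1,v_i)\le\tilde v_i\le\rho$ with $\sum_i1/\tilde v_i=m/\tilde r+1/u$. Now apply (i), with these exponents, to the functions $\br{D}^{2|\n|}g_i$ and the symbol $\tau\prod_i\br{\xi_i}^{-2|\n|}$. The $L^{\tilde r}$ norm of this symbol is $\lesssim\norm\tau_{L^r}$ by H\"older's inequality.
\end{proof}

The passage from one scale to all scales is the content of the next lemma.

\begin{lem}[The key lemma]\label{lem:key}
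Let $0<p_i\le\infty$ and $0<v_i<\min(p_i,2)$, with $v_i\ge1$ if $p_i=\infty$. Let $\max(p,2)<u\le\infty$, or $u=p=\infty$. Let $\nu_1,\dots,\nu_m\in\mathbb N_0^d$, put $|\nu|=\sum_{i=1}^m|\nu_i|$, and let $\nu_0$ be the coordinatewise minimum of the $\nu_i$. Suppose that the integrable kernels $K_j$ are supported in $\{|y_i^t|\le2^{\nu_{i,t}+1}\text{ for all }i,t\}$. Suppose also that, for some $\tilde v_i\ge\max(1,v_i)$ and all $j$,
\[
\norm{T_{\widehat{K_j}}(g_1,\dots,g_m)}_{L^u}\le D_0\prod_i\norm{g_i}_{W^{\tilde v_i}},\qquad g_i\in C_c^\infty.
\]
Then, for every $\varepsilon>0$,
\[
\Big\Vert\sum_jU_j[K_j]\Big\Vert_{L^p}\lesssim_\varepsilon 2^{\varepsilon|\nu|}D_1\prod_{i=1}^m\norm{f_i}_{H^{p_i}},\qquad
D_1=D_0\,2^{-\nu_0\cdot\n/u}\prod_{i=1}^m2^{\nu_i\cdot\n/v_i},
\]
with $BMO$ on the left if $p=\infty$.
\end{lem}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
For small $\varepsilon>0$ put
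\[
\frac1{v_i}=\beta_i+\varepsilon,\qquad\frac1u=\max(\gamma-\varepsilon,0).
\]
By the definition of $\gamma$, these exponents are admissible both in Lemma \ref{lem:Young}(ii) and in Lemma \ref{lem:key}. By Lemma \ref{lem:pieces} we may take $D_0\approx2^{-\omega(\nu)}A(\sigma)$ for the kernels $K_j^\nu$. Thus
\[
\Big\Vert\sum_jU_j[K^\nu_j]\Big\Vert_{L^p}\lesssim2^{C\varepsilon|\nu|+\sum_te_t(\nu)}A(\sigma)\prod_i\norm{f_i}_{H^{p_i}},
\]
where $C$ does not depend on $\varepsilon$ and
\[
e_t(\nu)=\sum_{i=1}^m(n_t\beta_i-s_{i,t})\nu_{i,t}-n_t\gamma\min_i\nu_{i,t}-s_{0,t}\max_i\nu_{i,t}.
\]
Fix $t$, and let $J_k=\{i:\nu_{i,t}\ge k\}$ for $1\le k\le\max_i\nu_{i,t}$. Then
\[
e_t(\nu)=\sum_k\Big(n_t\sum_{i\in J_k}\beta_i-n_t\gamma\,\one_{|J_k|=m}-s_{0,t}-\sum_{i\in J_k}s_{i,t}\Big).
\]
By \eqref{eq:proper} and \eqref{eq:full}, each summand is at most $-\delta$ for some fixed $\delta>0$. Hence $\sum_te_t(\nu)\le-\delta|\nu|/m$. We choose $\varepsilon<\delta/(2Cm)$ and sum the $\min(p,1)$th powers of the norms over $\nu$. This proves \eqref{eq:main}.
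\end{proof}

\section{Minimality of the conditions}

Assume that \eqref{eq:main} holds. By symmetry it suffices to prove \eqref{eq:proper} and \eqref{eq:full} for $t=1$. In this section we write $n$ for $n_1$ and $s_i$ for $s_{i,1}$, and we put
\[
S(J)=s_0+\sum_{i\in J}s_i,\qquad S=S(\{1,\dots,m\}).
\]
Let $V$ be the $L^r$-based Sobolev space on $\R^{mn}$ with weight $w(y)=\br y^{s_0}\prod_i\br{y_i}^{s_i}$.

We first pass to a discrete problem. Fix a small $c>0$. Choose a Schwartz function $\zeta$ on $\R^{mn}$ that has spectrum in the unit ball and does not vanish on $\{\max_i|\xi_i|\le2c\}$. For a large constant $M$ there is a Schwartz function $\varphi$ on $\R^n$, with spectrum in $\{|\xi|\le c\}$, such that $\varphi(0)=1$ and $\varphi$ vanishes on $M\Z^n\setminus\{0\}$. For finitely supported $K$ on $(\Z^n)^m$ and $a_i$ on $\Z^n$, put
\[
\mathcal T_K(a_1,\dots,a_m)(x)=\sum_yK(y)\prod_ia_i(x-y_i),\qquad[K]=\norm{\zeta\,\widehat K(M\cdot)}_V,
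\]
where $\widehat K(\xi)=\sum_yK(y)e^{-2\pi iy\cdot\xi}$.

\begin{lem}\label{lem:discrete}
\textup{(i)} Let $R\ge1$. If $K$ is supported where $|y_i|\lesssim R$ for $i\in J$ and $y_i=0$ for $i\notin J$, then $[K]\lesssim R^{S(J)}\norm{\widehat K}_{L^r(\mathbb T^{mn})}$.

\textup{(ii)} If $K_R$ is supported where $|y|\approx R$, for $R=2,4,\dots,2^N$, then $[\sum_RK_R]\lesssim N^{1/\rho}\max_R[K_R]$.

\textup{(iii)} Let $1\le h\le m$. Put $\kappa=2$ if $p_h<\infty$ and $\kappa=1$ otherwise. For all finite families $(K_k)$ and $(a_{h,k})$,
\begin{multline}\label{eq:discrete}
\Big\Vert\sup_k|\mathcal T_{K_k}(a_1,\dots,a_{h,k},\dots,a_m)|\Big\Vert_{\ell^p(\Z^n)}\\
\lesssim\max_k[K_k]\,\Big\Vert\Big(\sum_k|a_{h,k}|^\kappa\Big)^{1/\kappa}\Big\Vert_{\ell^{p_h}(\Z^n)}\prod_{i\ne h}\norm{a_i}_{\ell^{p_i}(\Z^n)}.
\end{multline}
\end{lem}

\begin{proof}
(i) Multiply $R^{-S(J)}w$ by a smooth cutoff adapted to the box $\{|y_i|\lesssim R\ (i\in J),\ |y_i|\lesssim1\ (i\notin J)\}$. The product satisfies the hypotheses of the Marcinkiewicz multiplier theorem uniformly in $R$. It remains to note that $\norm{\zeta\widehat K(M\cdot)}_{L^r}\lesssim\norm{\widehat K}_{L^r(\mathbb T^{mn})}$.

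(ii) The functions $G_R=w(D)[\zeta\widehat{K_R}(M\cdot)]$ have spectra in dyadic annuli. By Littlewood--Paley theory,
\[
\Big\Vert\sum_RG_R\Big\Vert_{L^r}\lesssim\Big\Vert\Big(\sum_R|G_R|^2\Big)^{1/2}\Big\Vert_{L^r}\le\Big(\sum_R\norm{G_R}_{L^r}^\rho\Big)^{1/\rho}.
\]

(iii) The function $w(\cdot+z)/w$ is a Marcinkiewicz multiplier with constant $O(\br z^C)$. Hence multiplication by a function in $C_c^\infty$ is bounded on $V$. So there are smooth functions $\tau_k$, supported in $\{\max_i|\xi_i|\le2c\}$, which equal $\widehat{K_k}(M\cdot)$ on $\{\max_i|\xi_i|\le c\}$ and satisfy $\norm{\tau_k}_V\lesssim[K_k]$. Put $g_i=\sum_za_i(z)\varphi(\cdot-Mz)$, define $g_{h,k}$ in the same way, and let
\[
G_k=T_{\tau_k}(g_1,\dots,g_{h,k},\dots,g_m).
\]
Then $G_k(Mx)=\mathcal T_{K_k}(a_1,\dots,a_{h,k},\dots,a_m)(x)$ for $x\in\Z^n$. By Lemma \ref{lem:max}, the left side of \eqref{eq:discrete} is $\lesssim\norm{\sup_k|G_k|}_{L^p}$.

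We now place the index $k$ in the second parameter. Enumerate the family by large integers $k$. For $t\ne2$ fix $e_t\in\R^{n_t}$ with $|e_t|=m^{-1/2}$, and fix a unit vector $e_2\in\R^{n_2}$. Let $\theta_2$ be a smooth cutoff which equals $1$ near the point of $(\R^{n_2})^m$ that has $e_2$ in the $h$th place and $0$ elsewhere. For $t\ge3$, let $\theta_t$ be a smooth cutoff which equals $1$ near $(e_t,\dots,e_t)$. All these cutoffs have small supports. For signs $\epsilon_k$, put
\[
\sigma(\xi)=\sum_k\epsilon_k\,\tau_k\big(\xi^1-(e_1,\dots,e_1)\big)\,\theta_2(2^{-k}\xi^2)\prod_{t\ge3}\theta_t(\xi^t).
\]
Since $\psi_t=1$ on $2^{-1/4}\le|\xi^t|\le2^{1/4}$, each $\sigma(2^j\cdot)\Psi$ is either zero or one rescaled term of this sum. Thus $A(\sigma)\lesssim\max_k[K_k]$.

Let $\eta(x^2,\dots,x^d)$ be a nonzero tensor product of Schwartz functions. We take the factor in $x^2$ with spectrum in $1\le|\xi^2|\le2$, and the factor in $x^t$, $t\ge3$, with spectrum very close to $e_t$. Define
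\[
f_i=e^{2\pi ie_1\cdot x^1}g_i(x^1)\,\eta\quad(i\ne h),\qquad
f_h=e^{2\pi ie_1\cdot x^1}\eta\sum_kg_{h,k}(x^1)\,e^{2\pi i2^ke_2\cdot x^2}.
\]
These functions belong to $\mathcal S_0$, and each $\Delta_jf_h$ involves boundedly many values of $k$. By Lemma \ref{lem:max} for finite exponents, and trivially for infinite ones, $\prod_i\norm{f_i}_{H^{p_i}}$ is controlled by the product of the sequence norms in \eqref{eq:discrete}. Moreover,
\[
T_\sigma(f_1,\dots,f_m)=e^{2\pi ime_1\cdot x^1}\eta^m\sum_k\epsilon_kG_k(x^1)\,e^{2\pi i2^ke_2\cdot x^2}.
\]
If $p<\infty$, we apply \eqref{eq:main}, average over the signs and use Khintchine's inequality. This bounds $\norm{(\sum_k|G_k|^2)^{1/2}}_{L^p}$, which is enough. If $p=\infty$, we test against translates of the kernel of a smooth frequency cutoff that isolates the $k$th term. By dilation invariance these kernels have $H^1$ norm $O(1)$, so we obtain the required bound for $\sup_k\norm{G_k}_{L^\infty}$.
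\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Let $b\equiv1$ if $r\le2$. If $r>2$, let $b:\mathbb N_0^n\to\{\pm1\}$ be the tensor power of the Rudin--Shapiro sequence \cite{Ru}. The exponential sums of that sequence over dyadic intervals, and hence over all intervals, are bounded by a constant times the square root of the length. In both cases
\begin{equation}\label{eq:RS}
\norm{\widehat{b\one_I}}_{L^r(\mathbb T^n)}\lesssim R^{n/\rho'}\qquad\text{for every cube $I\subset\mathbb N_0^n$ of side $R$}.
\end{equation}
Below, $R$ runs through $2,4,\dots,2^N$, and $N\to\infty$. Put $I_R=\Z^n\cap[R,2R)^n$ and $b_R=b\one_{I_R}$. For nonempty $J$, let $J_1=\{i\in J:p_i<\rho\}$ and $J_2=J\setminus J_1$. We use the sequences
\begin{equation}\label{eq:inputs}
a_i=\delta_0\quad(i\in J_1),\qquad a_i=\sum_RR^{-n/p_i}b_R\quad(i\notin J_1).
\end{equation}
Their $\ell^{p_i}$ norms are $1$ and $O(N^{1/p_i})$ respectively. For $x\in I_R$ define
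\[
K_x(y)=\prod_{i\in J_1}R^{-n/p_i}\delta_x(y_i)\prod_{i\in J_2}R^{-n}b_R(x-y_i)\prod_{i\notin J}\delta_0(y_i).
\]
By direct computation and \eqref{eq:RS},
\begin{equation}\label{eq:Kx}
|\mathcal T_{K_x}(a_1,\dots,a_m)(x)|=R^{-n/p},\qquad\norm{\widehat{K_x}}_{L^r}\lesssim R^{-n\sum_{i\in J}\beta_i}.
\end{equation}

\emph{Condition \eqref{eq:proper}.} Suppose that $S(J)\le n\sum_{i\in J}\beta_i$ for a proper subset $J$, and pick $h\notin J$.

Assume first that $J_1\ne\emptyset$. Then $[K_x]\lesssim1$ by Lemma \ref{lem:discrete}(i). Apply \eqref{eq:discrete} to the family indexed by $x\in\bigcup_RI_R$, with $a_{h,x}=a_h(x)\delta_x$. Since $y_h=0$ on the support of $K_x$, the first part of \eqref{eq:Kx} remains true with $a_{h,x}$ in place of $a_h$. We obtain
\[
N^{1/p}\lesssim N^{1/p-\sum_{i\in J_1}1/p_i},
\]
which is false.

Assume next that $J_1=\emptyset$, so that $S(J)\le n|J|/\rho$. In place of \eqref{eq:inputs}, let every $a_i$ be the restriction of $b$ to $[0,2^{N+2})^n$. For $x\in I_{2^{N+1}}$ put
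\begin{equation}\label{eq:Kprime}
K'_x(y)=\sum_R\ \prod_{i\in J}R^{-n}\one_{I_R}(y_i)\,b(x-y_i)\prod_{i\notin J}\delta_0(y_i).
\end{equation}
By \eqref{eq:RS} and Lemma \ref{lem:discrete}(i),(ii), we have $[K_x']\lesssim N^{1/\rho}$. With $a_{h,x}=a_h(x)\delta_x$, the output of $K'_x$ at the point $x$ has modulus $N$. So \eqref{eq:discrete} gives $N2^{Nn/p}\lesssim N^{1/\rho}2^{Nn/p}$, again a contradiction.

\emph{Condition \eqref{eq:full}.} Now $J=\{1,\dots,m\}$. There are three cases, according to which term realizes the minimum in $\gamma$.

(a) We show that $S>nm/r$. Use the previous example with $b\equiv1$, whatever the value of $r$. The kernel \eqref{eq:Kprime} no longer depends on $x$, and its $R$th term has a Fourier series of $L^r$ norm $O(R^{-nm/r})$. If $S\le nm/r$, then \eqref{eq:discrete}, applied to this single kernel, gives $N\lesssim N^{1/\rho}$.

(b) We show that $S>n(\sum_i\beta_i-1/\rho')$. Suppose first that $J_1=\emptyset$. For $r\le2$ the claim follows from (a). For $r>2$ it reads $S>n(m-1)/2$, and it follows from \eqref{eq:proper} for a set with $m-1$ elements.

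So let $h\in J_1$. Use the sequences \eqref{eq:inputs} and put $K^R=\sum_{x\in I_R}b(x)K_x$. Since $a_h=\delta_0$, only the term $K_x$ contributes to the output at $x$. Thus $|\mathcal T_{K^R}(a_1,\dots,a_m)|=R^{-n/p}$ on $I_R$. The function $|\widehat{K_x}|$ depends neither on $x\in I_R$ nor on $\xi_h$, and
\[
|\widehat{K^R}(\xi)|=|\widehat{b_R}(\xi_1+\cdots+\xi_m)|\,|\widehat{K_x}(\xi)|.
\]
Integrating first in $\xi_h$ gives $\norm{\widehat{K^R}}_{L^r}\lesssim R^{n/\rho'-n\sum_i\beta_i}$. If the claim fails, then $[K^R]\lesssim1$. Now \eqref{eq:discrete}, with $a_{h,R}=\delta_0$ for all $R$, gives
\[
N^{1/p}\lesssim N^{1/2}N^{1/p-1/p_h}.
\]
This is false because $p_h<2$.

(c) Suppose that $1/p<1/\rho'$. Then $p_i\ge p>2$, so $\beta_i=1/\rho$, and we must show that $S>n(m/\rho-1/p)$. Use the sequences \eqref{eq:inputs} and the single kernel
\[
K(y)=\sum_RR^{n/p}\prod_{i=1}^mR^{-n}b_R(-y_i).
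\]
Then $\mathcal T_K(a_1,\dots,a_m)(0)=N$. If the claim fails, then $[K]\lesssim N^{1/\rho}$ by Lemma \ref{lem:discrete}(i),(ii). Hence $N\lesssim N^{1/\rho+1/p}$, which is false.
\end{proof}

\section{Rough kernels}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $K_{(0)}$ be the kernel of $T_\Omega$ multiplied by $\Psi$, and put $K_{(k)}=2^{-mk\cdot\n}K_{(0)}(2^{-k}\cdot)$ for $k\in\Z^d$. For each $t$ we have
\begin{equation}\label{eq:decay}
|\widehat{K_{(0)}}(\xi)|\lesssim\norm\Omega_{L^q}\min(|\xi^t|,|\xi^t|^{-\delta})
\end{equation}
for some $\delta>0$. The first bound uses the cancellation of $\Omega$. The second follows from an integration by parts in $|y^t|$ and H\"older's inequality on the sphere. In what follows $\delta$ may change from line to line.

Taking the geometric mean of \eqref{eq:decay} over $t$, we see that $\sigma=\sum_k\widehat{K_{(0)}}(2^k\cdot)$ converges absolutely and boundedly, and $T_\Omega=T_\sigma$. Since $\sigma(2^j\cdot)=\sigma$, all the kernels in \eqref{eq:model} equal $\sum_kK_{(k)}*\Psi^\vee$. For $\mu\in\mathbb N_0^d$ put
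\[
K^{k,\mu}=(K_{(k)}*\Psi^\vee)\prod_t\chi_{\mu_t}(y^t),\qquad K^\mu=\sum_kK^{k,\mu},\qquad T^\mu=\sum_jU_j[K^\mu].
\]
It suffices to bound $T^\mu$ with geometric decay in $|\mu|$, uniformly over finite sets of indices $j$. We prove two estimates and interpolate.

Using cancellation in the parameters with $k_t<0$, we get, for every $N$,
\[
|K_{(k)}*\Psi^\vee(y)|\lesssim\int|K_{(k)}(z)|\prod_t2^{\min(k_t,0)}\br{y^t-z^t}^{-N}\,dz.
\]
Since $|z^t|\approx2^{k_t}$ on the support of $K_{(k)}$, it follows that
\begin{equation}\label{eq:Kkmu}
\norm{K^{k,\mu}}_{L^1}\lesssim2^{-|k-\mu|}\norm\Omega_{L^1},\qquad
\norm{K^{k,\mu}}_{L^\infty}\lesssim2^{-|k-\mu|}2^{-m\mu\cdot\n}\norm\Omega_{L^\infty}.
\end{equation}

\emph{Bounded $\Omega$.} Let $\norm\Omega_{L^\infty}=1$ and $1<p_i<\infty$. By \eqref{eq:decay} and \eqref{eq:Kkmu}, $|\widehat{K^{k,\mu}}|\lesssim\min(2^{-\delta|k|},2^{-|k-\mu|})$. Hence $\norm{\widehat{K^\mu}}_{L^\infty}\lesssim2^{-\delta|\mu|}$. Also $\norm{K^\mu}_{L^\infty}\lesssim2^{-m\mu\cdot\n}$, so Plancherel's theorem gives $\norm{\widehat{K^\mu}}_{L^2}\lesssim2^{-m\mu\cdot\n/2}$. For $r=2m/(m-1)$ we conclude that
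\[
\norm{\widehat{K^\mu}}_{L^r}\lesssim2^{-(m-1)\mu\cdot\n/2-\delta|\mu|}.
\]
By Lemma \ref{lem:Young}(i), the operator with kernel $K^\mu$ maps $(L^2)^m$ to $L^2$ with this bound. It also maps $(L^1)^m$ to $L^\infty$ with norm $O(2^{-m\mu\cdot\n})$. Let $0<\theta<1$, $1/v=1-\theta/2$ and $1/u=\theta/2$. By interpolation, the operator maps $(L^v)^m$ to $L^u$ with norm
\[
D_0\lesssim2^{-(m/v-1/u)\mu\cdot\n-\theta\delta|\mu|}.
\]
For small $\theta$, Lemma \ref{lem:key} applies with $v_i=v$ and $\nu_i=\mu$. It shows that $T^\mu$ has norm $O(2^{-\delta|\mu|})$. This settles the case $q=\infty$.

\emph{Integrable $\Omega$.} Let $\norm\Omega_{L^1}=1$, $1<p_i<\infty$ and $p\ge1$. As in \cite{DS}, we use shifted operators. Let $\vartheta$ and $\nabla\vartheta$ be $O(\br x^{-n_t-1})$ on $\R^{n_t}$, and let $|z|\le R$ with $R\ge2$. The kernel $(\vartheta_k(x-2^{-k}z))_{k\in\Z}$ satisfies H\"ormander's integral condition with constant $O(\log R)$. By vector-valued Calder\'on--Zygmund theory, the associated maximal function is bounded on $L^{p_i}(\ell^2)$ with norm $O(\log R)$. The same is true of the square function if $\vartheta$ is a Schwartz function with mean zero; see \cite{Mu,GHLR}. We apply these bounds in one parameter at a time, starting with the parameters in $B_i$. For $y$ in the support of $K^\mu$ this gives
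\[
\big\Vert\big(f_{i,j}(\cdot-2^{-j}y_i)\big)_j\big\Vert_{L^{p_i}(\ell^{q(B_i)})}\lesssim(1+|\mu|)^d\norm{f_i}_{L^{p_i}}.
\]
By \eqref{eq:Kkmu}, $\norm{K^\mu}_{L^1}\lesssim1$. Minkowski's inequality in $y$, followed by \eqref{eq:synthesis}, \eqref{eq:Holder} and \eqref{eq:count}, shows that $T^\mu$ has norm $O((1+|\mu|)^{md})$.

\emph{Interpolation.} Let $1<q<\infty$. For small $\varepsilon>0$, put
\[
\alpha_i=q\Big(\frac1{p_i}-\frac1{q'}\Big)_++\varepsilon,\qquad\tilde\alpha_i=q'\Big(\frac1{p_i}-\frac{\alpha_i}q\Big).
\]
The hypothesis gives $\sum_i\alpha_i<1$ and $0<\tilde\alpha_i<1$, and we have $1/p_i=\alpha_i/q+\tilde\alpha_i/q'$. Compose with the projection onto the functions that have mean zero over each sphere; it is bounded on $L^1$ and on $L^\infty$. Then $T^\mu$ is an $(m+1)$-linear operator in $(\Omega,f_1,\dots,f_m)$. Use the estimate for integrable $\Omega$ with exponents $1/\alpha_i$, and the estimate for bounded $\Omega$ with exponents $1/\tilde\alpha_i$. The multilinear Riesz--Thorin theorem, which allows target exponents below $1$ \cite{GM}, gives the bound $2^{-\delta|\mu|}(1+|\mu|)^{md}\norm\Omega_{L^q}$. We finish by summing over $\mu$.
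\end{proof}

\section{Proofs of some technical lemmas}

Twice we use the stopping time of Chang and Fefferman \cite{CF}. Let $1\le b<\infty$, and let $(G_j)$ be a nonnegative step sequence such that $g=(\sum_jG_j^b)^{1/b}$ belongs to some $L^p$ with $p<\infty$. Write $G_Q$ for the value of $G_j$ on $Q\in\mathcal D_j$. For $\lambda\in\Z$ put
\[
O_\lambda=\{g>2^\lambda\},\qquad\mathcal Q_\lambda=\{Q:|Q\cap O_\lambda|>|Q|/2\ge|Q\cap O_{\lambda+1}|\}.
\]
Each $Q$ with $G_Q\ne0$ belongs to exactly one $\mathcal Q_\lambda$. For a small constant $c_1$, the set $\tilde O_\lambda=\{\M\one_{O_\lambda}>c_1\}$ contains a prescribed dilate of every $Q\in\mathcal Q_\lambda$. Moreover $|\tilde O_\lambda|\lesssim|O_\lambda|$, and
\begin{equation}\label{eq:stop}
\sum_{Q\in\mathcal Q_\lambda}|Q|\,G_Q^b\le2\int_{\tilde O_\lambda\setminus O_{\lambda+1}}g^b\lesssim2^{\lambda b}|O_\lambda|.
\end{equation}
We also use functions $\varphi^t\in C_c^\infty(\R^{n_t})$ with mean zero whose Fourier transforms do not vanish on a prescribed annulus. The Laplacian of a narrow nonnegative bump has these properties.

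\subsection{The proof of Lemma \ref{lem:LP}}

Let $p>1$. Split the indices $j$ into residue classes modulo a large integer in each coordinate. Within one class, every partial sum is obtained from $\sum_jU_{\alpha,j}$ by a dilate of one smooth frequency cutoff. So it is dominated by $\M(\sum_jU_{\alpha,j})$. Lemma \ref{lem:max}(i) and the Littlewood--Paley inequality give the result.

Put $\varphi=\varphi^1\otimes\cdots\otimes\varphi^d$. For arbitrary $V_j\in L^2$ we claim that
\begin{equation}\label{eq:L2max}
\Big\Vert\sup_k\Big|\sum_{j\le k}\varphi_j*V_j\Big|\Big\Vert_{L^2}\lesssim\Big(\sum_j\norm{V_j}_{L^2}^2\Big)^{1/2}.
\end{equation}
Indeed, $\varphi_j*V_j=\sum_{l\in\Z^d}\Delta_{j+l}(\varphi_j*V_j)$, and the $l$th multiplier is $O(2^{-|l|})$. So it suffices to apply the preceding argument, with $p=2$, for each $l$.

Now let $p\le1$. Write $U_{\alpha,j}=\varphi_j*V_{\alpha,j}$, where $V_{\alpha,j}=\tilde\varphi_j*U_{\alpha,j}$ for a suitable Schwartz function $\tilde\varphi$. Apply the stopping time with $b=2$ and $G_Q^2=\sum_\alpha\sup_Q|V_{\alpha,j}|^2$ for $Q\in\mathcal D_j$. By Lemma \ref{lem:max}, $\norm g_{L^p}$ is controlled by the right side of the desired inequality.

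Let $V^\lambda_{\alpha,j}$ be the restriction of $V_{\alpha,j}$ to the rectangles of $\mathcal Q_\lambda\cap\mathcal D_j$, and put
\[
Z_\lambda=\Big(\sum_\alpha\sup_k\Big|\sum_{j\le k}\varphi_j*V^\lambda_{\alpha,j}\Big|^2\Big)^{1/2}.
\]
This function is supported in $\tilde O_\lambda$. By \eqref{eq:L2max} and \eqref{eq:stop}, $\norm{Z_\lambda}_{L^2}\lesssim2^\lambda|O_\lambda|^{1/2}$. H\"older's inequality then gives
\[
\Big\Vert\sum_\lambda Z_\lambda\Big\Vert_{L^p}^p\lesssim\sum_\lambda2^{\lambda p}|O_\lambda|\lesssim\norm g_{L^p}^p,
\]
as required.\qed

\subsection{The proof of Lemma \ref{lem:key} for finite exponents}

Averages over rectangles of the size of the kernel were also used in \cite{LHH,CHLPZ}. Write $U_j=U_j[K_j]$. Given $x$, let $Q\in\mathcal D_{j-\nu_0}$ contain $x$. Let $Q_i$ be the concentric rectangle with sides $C2^{\nu_{i,t}-j_t}$, where $C$ is a large constant. Put
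\[
\bar U_j(x)=\Big(\frac1{|Q|}\int_Q|U_j|^u\Big)^{1/u},\qquad
F_{i,j}(x)=\Big(\frac1{|Q_i|}\int_{Q_i}(f^*_{i,j})^{v_i}\Big)^{1/v_i},
\]
with the usual modification if $u=\infty$. These are step sequences. We claim that
\begin{equation}\label{eq:local}
\bar U_j\lesssim D_1\prod_{i=1}^mF_{i,j}.
\end{equation}
By dilation we may assume that $j=0$. Because of the support of the kernel, $U_0$ does not change on $Q$ if $f_{i,0}$ is replaced by $\eta_if_{i,0}$. Here $\eta_i$ is a cutoff with bounded derivatives which is supported in $Q_i$ and equals $1$ on $\frac12Q_i$. Since $f_{i,0}^*$ is essentially constant on unit cubes and $v_i\le\tilde v_i$,
\[
\norm{\eta_if_{i,0}}_{W^{\tilde v_i}}\lesssim\norm{f^*_{i,0}}_{L^{\tilde v_i}(Q_i)}\lesssim\norm{f^*_{i,0}}_{L^{v_i}(Q_i)}.
\]
The hypothesis on $K_0$ now gives \eqref{eq:local}.

Let $p<\infty$ and $w=w(B_0)$. We next show that
\begin{equation}\label{eq:average}
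\norm{(U_j)}_{L^p(\ell^w)}\lesssim\norm{(\bar U_j)}_{L^p(\ell^w)}.
\end{equation}
Take $0<\theta<\min(p,1)$ and $z=(u/\theta)'$. Let $(H_j)$ be a nonnegative element of the dual of $L^{p/\theta}(\ell^{w/\theta})$. H\"older's inequality on each $Q\in\mathcal D_{j-\nu_0}$ gives
\[
\int|U_j|^\theta H_j\le\int\bar U_j^\theta\,\M_zH_j.
\]
Since $u>\max(p,2)$, the number $z$ is smaller than $(p/\theta)'$ and than every $(w_t/\theta)'$. So \eqref{eq:average} follows from Lemma \ref{lem:max}(i). Combining \eqref{eq:synthesis}, \eqref{eq:average} and \eqref{eq:local}, we obtain
\begin{equation}\label{eq:reduced}
\Big\Vert\sum_jU_j\Big\Vert_{L^p}\lesssim D_1\Big\Vert\Big(\prod_{i=1}^mF_{i,j}\Big)_j\Big\Vert_{L^p(\ell^{w(B_0)})}.
\end{equation}
We have $F_{i,j}\le\M_{v_i}f^*_{i,j}$ and $v_i<\min(p_i,2)$. Hence, if $p_i<\infty$, Lemma \ref{lem:max} and \eqref{eq:analysis} give
\begin{equation}\label{eq:Fi}
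\norm{(F_{i,j})}_{L^{p_i}(\ell^{q(B_i)})}\lesssim\norm{f_i}_{H^{p_i}}.
\end{equation}
If all the $p_i$ are finite, the lemma follows from \eqref{eq:reduced}, \eqref{eq:Fi}, \eqref{eq:Holder} and \eqref{eq:count}.\qed

\subsection{The proof of Lemma \ref{lem:key} for infinite exponents}

Estimate \eqref{eq:Fi} fails when $p_i=\infty$. The following substitute is modelled on the duality theory of Frazier and Jawerth \cite{FJ}.

\begin{lem}\label{lem:infty}
Let $p_i=\infty$, $0<\theta<1$ and $\varepsilon>0$. There are functions $H_j\ge0$ such that
\[
F_{i,j}^\theta\le E_j(H_j^\theta),\qquad\norm{(H_j)}_{L^\infty(\ell^{q(B_i)})}\lesssim2^{\varepsilon|\nu_i|}\norm{f_i}_{L^\infty}.
\]
\end{lem}

Assume this for the moment. For a nonnegative step sequence $(Y_j)$ we then have $F_{i,j}Y_j\le\M_\theta(H_jY_j)$. Let $0<p_0<\infty$, $q\in(0,\infty]^d$ and $1/\tilde q_t=1/q_t+1/q(B_i)_t$. Choosing $\theta$ small and using Lemma \ref{lem:max}(i) and \eqref{eq:Holder}, we get
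\begin{equation}\label{eq:mult}
\norm{(F_{i,j}Y_j)}_{L^{p_0}(\ell^{\tilde q})}\lesssim2^{\varepsilon|\nu_i|}\norm{f_i}_{L^\infty}\norm{(Y_j)}_{L^{p_0}(\ell^q)}.
\end{equation}

If $p<\infty$, let $Y_j$ be the product of the $F_{i,j}$ with $p_i<\infty$, and estimate it by \eqref{eq:Fi}. Then insert the remaining factors one at a time, using \eqref{eq:mult} with $p_0=p$. By \eqref{eq:count} this bounds the right side of \eqref{eq:reduced}.

If $p=\infty$, let $f_0\in\mathcal S_0$. Then $\int U_jf_0=\int U_jf_{0,j}$, where, for a large constant $C$,
\[
f_{0,j}=\prod_{t\in B_0}\Big(\sum_{|k|\le C}\Delta^t_{j_t+k}\Big)\prod_{t\notin B_0}S^t_{j_t+C}\,f_0.
\]
Let $Y_j$ equal $\sup_Q|f_{0,j}|$ on each $Q\in\mathcal D_j$. By Lemma \ref{lem:max} and \eqref{eq:analysis}, $\norm{(Y_j)}_{L^1(\ell^{q(B_0)})}\lesssim\norm{f_0}_{H^1}$. Since $u=\infty$, \eqref{eq:local} gives
\[
\Big|\int f_0\sum_jU_j\Big|\lesssim D_1\sum_j\int Y_j\prod_{i=1}^mF_{i,j}.
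\]
We conclude by $m$ applications of \eqref{eq:mult} with $p_0=1$, and the second inequality in \eqref{eq:count}. It remains to prove Lemma \ref{lem:infty}.

\begin{proof}[Proof of Lemma \ref{lem:infty}]
We drop the index $i$ and assume that $\norm f_{L^\infty}=1$. Recall that $1\le v<2$. If $B=\emptyset$, take $H_j=F_j$. Otherwise write $j=(j',j'')$, where $j'$ collects the coordinates in $B$. For $1<b<\infty$ put
\[
\norm G_{(b)}=\int\Big(\sum_{j'}\Big(\sum_{j''}|G_j|\Big)^b\Big)^{1/b}dx.
\]

\emph{Step 1.} Let $b=(2/v)'$. We show that every nonnegative step sequence satisfies
\begin{equation}\label{eq:Cv}
\sum_j\int F_j^vG_j\lesssim2^{\varepsilon|\nu|}\norm G_{(b)}.
\end{equation}
Let $D_{j'}$ be convolution, in the variables of $B$, with the $j'$th dilate of $\bigotimes_{t\in B}\varphi^t$. Then $f_j=\vartheta_j*D_{j'}f$ for a fixed Schwartz function $\vartheta$. By Jensen's inequality,
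\[
F_j^v\lesssim\Lambda_j*|D_{j'}f|^v,\qquad\Lambda(x)=\prod_t2^{-\nu_tn_t}\br{2^{-\nu_t}x^t}^{-N_0}.
\]
So the left side of \eqref{eq:Cv} is controlled by $\sum_{j'}\int|D_{j'}f|^v\,\Gamma_{j'}$, where $\Gamma_{j'}=\sum_{j''}\Lambda_j*G_j$.

Freeze the variables outside $B$. In the remaining variables, $\Gamma_{j'}$ is comparable to its infimum $\Gamma_Q$ on each $Q\in\mathcal D_{j'}$. Apply the stopping time to $(\Gamma_Q)$. On a rectangle $Q\in\mathcal Q_\lambda\cap\mathcal D_{j'}$ we have $D_{j'}f=D_{j'}(f\one_{\tilde O_\lambda})$. By Plancherel's theorem, $\sum_{Q\in\mathcal Q_\lambda}\int_Q|D_{j'}f|^2\lesssim|O_\lambda|$. H\"older's inequality and \eqref{eq:stop} then give
\[
\sum_{Q\in\mathcal Q_\lambda}\Gamma_Q\int_Q|D_{j'}f|^v\lesssim|O_\lambda|^{v/2}\big(2^{\lambda b}|O_\lambda|\big)^{1/b}=2^\lambda|O_\lambda|.
\]
Summing in $\lambda$ and integrating in the frozen variables, we obtain the bound $\norm{(\Lambda_j*G_j)}_{(b)}$.

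Finally let $\frac12<\delta<1$. Since $G$ is a step sequence, the inclusion $\ell^\delta\subset\ell^1$ gives
\[
\Lambda_j*G_j(x)\lesssim\Big(\sum_{Q\in\mathcal D_j}\big(|Q|\,\Lambda_j(x-x_Q)\,G_Q\big)^\delta\Big)^{1/\delta}\lesssim2^{(1/\delta-1)\nu\cdot\n}\M_\delta G_j(x),
\]
where $x_Q$ is the center of $Q$. Taking $\delta$ close to $1$ and using Lemma \ref{lem:max}(i), we get \eqref{eq:Cv}.

\emph{Step 2.} We lower the exponent from $v$ to $\theta$. Put $c=(2/\theta)'$ and $\alpha=\theta/v$, so that $1/c=\alpha/b+(1-\alpha)$. Given a nonnegative step sequence $G$, let $g_{j'}=\sum_{j''}G_j$ and $g=(\sum_{j'}g_{j'}^c)^{1/c}$. Define
\[
G'_j=G_j\,(g_{j'}/g)^{c/b-1},\qquad G''_j=G_j\,(g_{j'}/g)^{c-1},
\]
with the value $0$ where $g_{j'}=0$. Then
\[
G_j=(G_j')^\alpha(G_j'')^{1-\alpha},\qquad\norm{G'}_{(b)}=\sum_j\int G''_j=\norm G_{(c)}.
\]
Put $\bar G'_j=(E_j\sqrt{G_j'})^2$ and $\bar G_j''=(E_j\sqrt{G_j''})^2$. These are step sequences. H\"older's inequality on each rectangle gives $G_j\le(\bar G_j')^\alpha(\bar G''_j)^{1-\alpha}$. Also $\bar G'_j\le\M_{1/2}G_j'$ and $\bar G_j''\le E_jG_j''$. By \eqref{eq:Cv} and Lemma \ref{lem:max}(i),
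\[
\sum_j\int F_j^\theta G_j\le\Big(\sum_j\int F_j^v\bar G_j'\Big)^\alpha\Big(\sum_j\int\bar G_j''\Big)^{1-\alpha}\lesssim2^{\varepsilon\theta|\nu|}\norm G_{(c)}.
\]

\emph{Step 3.} The functional $G\mapsto\sum_j\int F_j^\theta G_j$ is therefore bounded on real step sequences in the norm $\norm\cdot_{(c)}$. Extend it to all sequences by the Hahn--Banach theorem. Since the index set is finite, the extension is represented by a sequence $(h_j)$ with
\[
\norm{(h_j)}_{L^\infty(\ell^{q(B)/\theta})}\lesssim2^{\varepsilon\theta|\nu|}.
\]
Testing on step sequences shows that $F_j^\theta=E_jh_j$. We take $H_j=|h_j|^{1/\theta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, \emph{Parabolic maximal functions associated with a distribution, II}, Adv. Math. 24 (1977).

\bibitem{CS} A. Carbery and A. Seeger, \emph{$H^p$- and $L^p$-variants of multiparameter Calder\'on--Zygmund theory}, Trans. Amer. Math. Soc. 334 (1992).

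\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with $BMO$ on the bidisc}, Ann. of Math. 112 (1980).

\bibitem{CHLPZ} J. Chen, D. He, G. Lu, B. J. Park and L. Zhang, \emph{A sharp H\"ormander estimate for multi-parameter and multi-linear Fourier multiplier operators}, arXiv:2306.08462.

\bibitem{CL} J. Chen and G. Lu, \emph{H\"ormander type theorems for multi-linear and multi-parameter Fourier multiplier operators with limited smoothness}, Nonlinear Anal. 101 (2014).

\bibitem{CGHS} M. Christ, L. Grafakos, P. Honz\'ik and A. Seeger, \emph{Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type}, Math. Z. 249 (2005).

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. 389 (2024).

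\bibitem{Du} J. Duoandikoetxea, \emph{Multiple singular integrals and maximal functions along hypersurfaces}, Ann. Inst. Fourier 36 (1986).

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990).

\bibitem{FT} M. Fujita and N. Tomita, \emph{Weighted norm inequalities for multilinear Fourier multipliers}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{GHH1} L. Grafakos, D. He and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. 326 (2018).

\bibitem{GHH2} L. Grafakos, D. He and P. Honz\'ik, \emph{The H\"ormander multiplier theorem, II: the bilinear local $L^2$ case}, Math. Z. 289 (2018).

\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik and B. J. Park, \emph{Initial $L^2\times\cdots\times L^2$ bounds for multilinear operators}, arXiv:2010.15312.

\bibitem{GHNY} L. Grafakos, D. He, H. V. Nguyen and L. Yan, \emph{Multilinear multiplier theorems and applications}, arXiv:1511.08117.

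\bibitem{GK} L. Grafakos and N. Kalton, \emph{The Marcinkiewicz multiplier condition for bilinear operators}, Studia Math. 146 (2001).

\bibitem{GM} L. Grafakos and M. Masty\l o, \emph{Analytic families of multilinear operators}, Nonlinear Anal. 107 (2014).

\bibitem{GMNT} L. Grafakos, A. Miyachi, H. V. Nguyen and N. Tomita, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, II}, arXiv:1504.06916.

\bibitem{GN} L. Grafakos and H. V. Nguyen, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, I}, arXiv:1504.06915.

\bibitem{GN3} L. Grafakos and H. V. Nguyen, \emph{The H\"ormander multiplier theorem, III: the complete bilinear case via interpolation}, Monatsh. Math. 190 (2019).

\bibitem{GP} L. Grafakos and B. J. Park, \emph{Characterization of multilinear multipliers in terms of Sobolev space regularity}, arXiv:2003.11739.

\bibitem{GHLR} S. Guo, J. Hickman, V. Lie and J. Roos, \emph{Maximal operators and Hilbert transforms along variable non-flat homogeneous curves}, Proc. Lond. Math. Soc. 115 (2017).

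\bibitem{KMT} T. Kato, A. Miyachi and N. Tomita, \emph{Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type in $L^2$-based amalgam spaces}, J. Math. Soc. Japan 73 (2021).

\bibitem{LHH} J. Lee, Y. Heo, S. Hong, J. B. Lee, B. J. Park, Y. Park and C. W. Yang, \emph{The H\"ormander multiplier theorem for $n$-linear operators}, Math. Ann. 381 (2021).

\bibitem{MT} A. Miyachi and N. Tomita, \emph{Minimal smoothness conditions for bilinear Fourier multipliers}, Rev. Mat. Iberoam. 29 (2013).

\bibitem{Mu} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited, I}, Rev. Mat. Iberoam. 30 (2014).

\bibitem{MPTT1} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Bi-parameter paraproducts}, Acta Math. 193 (2004).

\bibitem{MPTT2} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Multi-parameter paraproducts}, Rev. Mat. Iberoam. 22 (2006).

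\bibitem{RdF} J. L. Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, Lecture Notes in Math. 1221, Springer, 1986.

\bibitem{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959).

\bibitem{ST} H.-J. Schmeisser and H. Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.

\bibitem{To} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. 259 (2010).

\end{thebibliography}

\end{document}
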